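# The gauge spectral triple of a higher-rank graph: volume, index and existence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pask, Rennie and Sims attach a $(k,\infty)$-summable semifinite spectral triple to a locally finite, locally convex $k$-graph with no sinks and a faithful trace. They compute its Dixmier trace at vertices that see no sources, and its index pairing in examples. We compute both for every finitely aligned $k$-graph with a faithful gauge-invariant trace. The index pairing is a finite sum of classical Dirac indices on flat $k$-tori. We also prove that the type semigroup of every finitely aligned $k$-graph is almost unperforated, without cofinality, and deduce a criterion for the trace to exist.

## 1. Introduction

Let $\Lambda$ be a finitely aligned $k$-graph, $k\ge1$. Put $A=C^*(\Lambda)$ and $A_c=\operatorname{span}\{s_\lambda s_\nu^*\}$. We follow the conventions of [PRS]: $v\Lambda^n$ consists of the paths of degree $n$ with range $v$, and "no sinks" means $\Lambda^nv\neq\emptyset$ for all $n,v$. Call a trace $\tau$ on $A$ *admissible* if it is faithful, densely defined, lower semicontinuous and gauge invariant.

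Let $\Phi_n$, $n\in\mathbb Z^k$, be the spectral projections of the gauge action on $L^2(A,\tau)$. Put $\kappa=2^{\lfloor k/2\rfloor}$, and let $\mathrm{cl}(n)$ be self-adjoint Clifford multiplication on $\mathbb C^\kappa$. The gauge spectral triple has
$$\mathcal H=L^2(A,\tau)\otimes\mathbb C^\kappa,\qquad D=\sum_n\Phi_n\otimes \mathrm{cl}(n).$$
The operators $a\Phi_0b$ ($a,b\in A_c$) generate a von Neumann algebra $\mathcal N_0$. It has a faithful normal semifinite trace with $\operatorname{Tr}(a\Phi_0b)=\tau(ab)$; see [CGRS, §6]. Put $\mathcal N=\mathcal N_0\otimes M_\kappa$ and $\tilde\tau=\operatorname{Tr}\otimes\operatorname{tr}$, where $\operatorname{tr}1=\kappa$. We write
$$\langle n\rangle=(1+|n|^2)^{1/2},\qquad \langle D\rangle=(1+D^2)^{1/2},\qquad C_k=\kappa\operatorname{vol}(S^{k-1})/k .$$

### Previous results

**The triple.** The main theorem of [PRS] (Theorem 6.10) assumes that $\Lambda$ is locally finite, locally convex and without sinks. It proves $(k,\infty)$-summability. It also proves $\tilde\tau_\omega(p_v\langle D\rangle^{-k})=C_k\tau(p_v)$ when $v\Lambda^{\le n}=v\Lambda^n$ for all $n$, and leaves the other vertices open. Wahl [W] and Carey–Gayral–Rennie–Sukochev [CGRS] later constructed finitely summable triples for general torus actions with an invariant trace. So the mere existence of the triple in our generality is known.

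**The index.** In [PRS, Theorem 7.1] the index pairing is identified with the trace of a Kasparov product, and [W] expresses it by a cyclic cocycle. Neither formula determines its values. These are analysed in [PRS] only for a class of $k$-graphs whose algebras are Morita equivalent to commutative ones.

**The trace.** For cofinal row-finite $k$-graphs without sources, a faithful graph trace exists exactly when $A$ is stably finite [CHS]. The dichotomy theorems of [PSS, RS] for infinite $k$-graphs take almost unperforation of the type semigroup as a hypothesis. This hypothesis was recently proved for *minimal* amenable ample groupoids and for fibrewise supramenable ones [G1]; see also [G2]. That settles the cofinal case. A general $k$-graph groupoid is not minimal, and it can have exponential growth and paradoxical compact open sets.

### New results

Let $X=\partial\Lambda$ be the boundary-path space. An admissible trace has the form $\tau(a)=\int_X a|_X\,d\mu$ for an invariant Radon measure $\mu$ of full support (§2). Define
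$$X_n=\{x\in X:\ n=p-q\text{ for some }p,q\in\mathbb N^k\text{ with }p\le d(x),\ \Lambda^qx(p)\ne\emptyset\},$$
$$\theta_t=\frac{\sum_{\langle n\rangle^k<t}\langle n\rangle^{-k}1_{X_n}}{\sum_{\langle n\rangle^k<t}\langle n\rangle^{-k}}\quad(t>1),\qquad \ell(x)=\#\{i:d(x)_i<\infty\}.$$

**Theorem A (volume).** *Let $\Lambda$ be finitely aligned and $\tau$ admissible.*

1. *$(A_c,\mathcal H,D)$ is a $QC^\infty$, $(k,\infty)$-summable local semifinite spectral triple of parity $k$. For every $a\in A_c$ and every Dixmier trace,*
$$\tilde\tau_\omega(a\langle D\rangle^{-k})=C_k\ \omega\text{-}\lim_t\int_X a|_X\,\theta_t\,d\mu .\tag{1}$$
2. *If $\Lambda$ has no sinks, this equals $C_k\int_X a|_X\,2^{-\ell}\,d\mu$. In particular, at every vertex $v$,*
$$\tilde\tau_\omega(p_v\langle D\rangle^{-k})=\frac{C_k}{2^k}\sum_{I\subseteq\{1,\dots,k\}}\ \lim_{N\to\infty}\sum_{\lambda\in v\Lambda^{Ne_I}}\tau(p_{s(\lambda)}),\qquad e_I=\sum_{i\in I}e_i .\tag{2}$$
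*In this case $a\langle D\rangle^{-k}$ is not trace class for any nonzero $a\in A$.*
3. *There is a locally finite $2$-graph with sinks for which the logarithmic means defining $\tilde\tau_\omega(p_v\langle D\rangle^{-2})$ do not converge.*

At the vertices treated in [PRS], each of the $2^k$ limits in (2) is $\tau(p_v)$, which gives their formula.

A *torus* of $\Lambda$ is a finite nonempty set $T$ of paths of degree $(\infty,\dots,\infty)$ that the shifts permute transitively. Thus $T\cong\mathbb Z^k/P_T$ for a finite-index subgroup $P_T$. The dual group $\widehat{P_T}$ is a flat $k$-torus. Put $p_T=\sum_{x\in T}p_{r(x)}$.

**Theorem B (index).** *Let $\Lambda$ be finitely aligned and $\tau$ admissible. Each $p_T$ generates a direct summand $A_T$ of $A$ that is Morita equivalent to $C(\widehat{P_T})$. Let $\deg_T:K_k(A)\to\mathbb Z$ be projection to this summand followed by the index pairing with the Dirac operator of $\widehat{P_T}$. For $\xi\in K_k(A)$, only finitely many $\deg_T(\xi)$ are nonzero, and*
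$$\langle\xi,[D]\rangle=\sum_T\tau(p_T)\deg_T(\xi).\tag{3}$$
*The range of the pairing is exactly $\sum_T\tau(p_T)\mathbb Z$. The pairing is nonzero if and only if some vertex lies on a monochromatic cycle of each of the $k$ colours. In particular, it vanishes whenever $A$ is simple.*

**Theorem C (existence).** *The type semigroup of every finitely aligned $k$-graph is almost unperforated. Consequently, for $p=\sum_{v\in V}p_v$ with $V$ finite and nonempty:*

1. *Either $p$ is properly infinite, or $pAp$ has a gauge-invariant tracial state.*
2. *$pAp$ has a faithful tracial state if and only if no vertex $w$ satisfies $p_w^{\oplus n}\precsim p$ for all $n$. If $p$ is full, this holds if and only if $A$ has an admissible trace.*

Lemma A.1 of [PRS] shows that infinitely many orthogonal paths between two vertices obstruct a faithful trace. Part 2 says that, given such a full projection, the version of this obstruction for projections is the only one. Example 5.5 shows that the criterion cannot simply be checked corner by corner in general.

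To my knowledge, the volume formulas, Theorem B, and the non-cofinal case of Theorem C are new.

## 2. The groupoid and its skew product

A *$k$-system* is a second countable, locally compact, totally disconnected Hausdorff space $X$ with open sets $U_p$ and local homeomorphisms $\sigma^p:U_p\to X$, $p\in\mathbb N^k$, such that $\sigma^0=\mathrm{id}_X$ and
$$U_{p+q}=(\sigma^p)^{-1}(U_q),\qquad\sigma^{p+q}=\sigma^q\sigma^p,\qquad U_p\cap U_q=U_{p\vee q}.$$
Write $\sigma_i=\sigma^{e_i}$. The associated ample groupoid is
$$G=\{(x,p-q,y):\sigma^px=\sigma^qy\},$$
with $r(x,n,y)=x$, $s(x,n,y)=y$ and cocycle $c(x,n,y)=n$. Open or closed $G$-invariant subsets of $X$ are again $k$-systems. For a local homeomorphism $\rho$, write $\rho_*f(y)=\sum_{\rho x=y}f(x)$.

We use the following standard facts [FMY, RW].

* $X=\partial\Lambda$ is a $k$-system under the shifts, with $U_p=\{x:d(x)\ge p\}$.
* $A=C^*(G)=C_r^*(G)$, the gauge action is induced by $c$, and $A_c$ is spanned by the indicators of compact open bisections.
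* The cylinders $Z(\lambda)$ are nonempty, compact and open, and $s_\lambda s_\lambda^*=1_{Z(\lambda)}$.
* The sets $Z(\lambda)\setminus\bigcup_{\nu\in E}Z(\lambda\nu)$, with $E$ finite, form a basis.

If such a basic set is nonempty, then $E$ is not exhaustive. Hence every nonempty open set contains a cylinder.

Restriction $a\mapsto a|_X$ is a faithful conditional expectation. An invariant Radon measure $\mu$ therefore gives a gauge-invariant trace $\int a|_X\,d\mu$, which is faithful exactly when $\mu$ has full support.

Every admissible trace $\tau$ arises in this way. It is finite on projections, so it defines $\mu$. Let $V\subset c^{-1}(m)$ be a compact open bisection disjoint from $X$. If $m\neq0$, gauge invariance gives $\tau(1_V)=0$. If $m=0$, we can subdivide $V$ so that $r(V)\cap s(V)=\emptyset$, and the trace property gives $\tau(1_V)=0$. So $\tau(a)=\int a|_X\,d\mu$ on $A_c$, hence on each corner $1_EA1_E$ with $E$ compact open, and hence on $A_+$ by lower semicontinuity.

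### Normal forms

Put $Y=X\times\mathbb Z^k$ and $\tilde\sigma_i(x,n)=(\sigma_ix,n-e_i)$. This is a $k$-system with a principal groupoid $\tilde G$. Call a tuple $K=(K_1,\dots,K_k)$ of compact open sets $K_i\subset U_{e_i}\times\mathbb Z^k$ *confluent* if $\tilde\sigma_i(K_i\cap K_j)\subset K_j$ for $i\ne j$.

Every tuple is contained in a confluent one. To see this, choose $N$ so that, for every $j$, each $(x,n)\in K_j$ has all coordinates of $n$ at least $-N$ and has $n_j>-N$. Adding $\tilde\sigma_i(K_i\cap K_j)$ to $K_j$ is allowed because $U_{e_i}\cap U_{e_j}=U_{e_i+e_j}$, and it preserves these bounds. Make these additions in decreasing order of the height $\sum_i n_i$. The process ends after finitely many steps.

For confluent $K$, consider the moves $y\mapsto\tilde\sigma_iy$ with $y\in K_i$. Sequences of moves have bounded length, and two different moves from one point complete to a commuting square. By the diamond lemma, each $y$ has a unique terminal point
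$$\rho_K(y)\in Y_K:=Y\setminus\textstyle\bigcup_iK_i .$$
Since the $K_i$ are clopen, $\rho_K$ is locally of the form $\tilde\sigma^p$. Hence
$$R_K=\{(y,y'):\rho_Ky=\rho_Ky'\}$$
is an open subgroupoid of $\tilde G$, and the clopen set $Y_K$ meets each of its classes once. The $R_K$ form a directed family with union $\tilde G$.

Identify $C_c(Y,\mathbb Z)$ with $C_c(X,\mathbb Z)[t_1^{\pm1},\dots,t_k^{\pm1}]$, placing $ft^n$ on $X\times\{-n\}$. Define
$$L(X)=C_c(X,\mathbb Z)[t^{\pm1}]\Big/\sum_i(1-t_i\sigma_{i*})\,C_c(U_{e_i},\mathbb Z)[t^{\pm1}].$$
Order $L(X)$ by the image of $C_c(Y,\mathbb N)$, and let $\iota(f)$ be the class of $ft^0$. For a compact open bisection $V\subset c^{-1}(n)$ we have
$$\iota(1_{r(V)})=t^n\iota(1_{s(V)}).\tag{4}$$

**Lemma 2.1.**

1. *$L(X)=\varinjlim_K C_c(Y_K,\mathbb Z)$ as ordered groups. In particular, $ma\le mb$ with $m\ge1$ implies $a\le b$.*
2. *$L(X)\cong K_0(C^*(\tilde G))$, with indicator functions mapping to their $K_0$-classes.*
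3. *If $O\subset X$ is open and invariant, then $L(O)\to L(X)$ is injective.*

*Proof.* Each defining relation is killed by $\rho_{K*}$ for large $K$. Conversely, following the moves writes $f-\rho_{K*}f$ as a sum of relations supported in the saturation of $\operatorname{supp}f$. This proves 1 and 3.

For 2, $C_0(Y_K)$ is a full hereditary subalgebra of $C^*(R_K)$. Thus $K_0(C^*(R_K))=C_c(Y_K,\mathbb Z)$, with $[1_E]$ corresponding to $\rho_{K*}1_E$. Pass to the limit. ∎

## 3. Proof of Theorem A

**Part 1.** If $a\in A_c$ has degree $m$, then $a\Phi_n=\Phi_{n+m}a$. With $\delta=[|D|,\cdot\,]$ this gives
$$[D,a]=a\otimes\mathrm{cl}(m),\qquad\delta^j(a)=a\sum_n(|n+m|-|n|)^j\Phi_n .$$
These operators are bounded, and so is $\delta^j([D,a])$. Finite sums of vertex projections are local units commuting with $D$. For even $k$, the spinor grading grades the triple.

Observe that $X_n=r(c^{-1}(n))$. Choose countably many compact open bisections $V_j\subset c^{-1}(n)$ whose ranges partition $X_n$. Then $1_{V_j}\Phi_01_{V_j}^*=1_{r(V_j)}\Phi_n$, and these projections sum strongly to $\Phi_n$. So $\Phi_n\in\mathcal N_0$, $A\subset\mathcal N_0$, and
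$$\operatorname{Tr}(1_E\Phi_n)=\mu(E\cap X_n)\quad\text{for compact open }E\subset X.\tag{5}$$

Let $Q=1_E\langle D\rangle^{-k}\ge0$, with generalised singular values $\mathsf s_u$. By (5), there is $C\ge1$ with
$$\nu(t):=\tilde\tau\big(1_{(1/t,\infty)}(Q)\big)=\kappa\sum_{\langle n\rangle^k<t}\mu(E\cap X_n)\le Ct .$$
Hence $\mathsf s_u\le C/u$, so $1_E\langle D\rangle^{-1}\in\mathcal L^{(k,\infty)}$. Every $a\in A_c$ equals $a1_E$ for some $E$. This proves summability and relative compactness of $a(D-z)^{-1}$ for $z\notin\mathbb R$. As in [PRS, Lemma 4.4], one may replace $A_c$ by its smooth completion.

If $\nu(t)\le t$, then $\int_{\nu(t)}^t\mathsf s_u\,du\le1$. If $\nu(t)>t$, then $\int_t^{\nu(t)}\mathsf s_u\,du\le C\log C$. Therefore
$$\int_0^t\mathsf s_u\,du=\int_0^{\nu(t)}\mathsf s_u\,du+O(1)=\kappa\sum_{\langle n\rangle^k<t}\langle n\rangle^{-k}\mu(E\cap X_n)+O(1).$$
Since $\kappa\sum_{\langle n\rangle^k<t}\langle n\rangle^{-k}\sim C_k\log t$, we obtain
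$$\frac1{\log(1+t)}\int_0^t\mathsf s_u\,du=C_k\int_E\theta_t\,d\mu+o(1).\tag{6}$$
This proves (1) for $a=1_E$.

Now let $a=1_V$ with $V\subset c^{-1}(m)$ disjoint from $X$. The right side of (1) is zero. If $m\ne0$, conjugation by the unitaries $\sum_n z^n\Phi_n\in\mathcal N$, $z\in\mathbb T^k$, shows that the left side is zero. If $m=0$, subdivide $V$ as in §2 and use the trace property together with $[1_{s(V)},D]=0$. This proves (1) on $A_c$. By norm continuity it also holds on each corner $1_EA1_E$.

**Part 2.** Without sinks, $x\in X_n$ if and only if $n\le d(x)$: take $p=n\vee0$. The set $\{n:n\le d(x)\}$ differs from
$$\{n:n_i<0\text{ whenever }d(x)_i<\infty\}$$
inside finitely many hyperplanes $n_i=\text{const}$. On each such hyperplane $\sum\langle n\rangle^{-k}$ converges. Reflection symmetry gives $\theta_t(x)\to2^{-\ell(x)}$, and dominated convergence gives the integral formula.

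The number of sets $I$ with $d(x)_i=\infty$ for all $i\in I$ is $2^{k-\ell(x)}$. Also, $\{x\in Z(v):d(x)_i=\infty\text{ for all }i\in I\}$ is the decreasing intersection over $N$ of the disjoint unions $\bigsqcup_{\lambda\in v\Lambda^{Ne_I}}Z(\lambda)$. Since $\mu(Z(\lambda))=\tau(p_{s(\lambda)})$, formula (2) follows.

If $a\langle D\rangle^{-k}$ is trace class, so is $1_Ea^*a1_E\langle D\rangle^{-k}$. Its Dixmier trace is then zero, but it is at least $2^{-k}C_k\tau(1_Ea^*a1_E)$. So $a1_E=0$ for all $E$, and $a=0$.

**Part 3.** Put $R_j=2^{j!}$ and
$$W=\mathbb N^2\cup\bigcup_{j\ge1}\big((-R_{2j+1},R_{2j})+\mathbb N^2\big).$$
Let $\Lambda=\{(m,n)\in W^2:m\le n\}$, with range $m$, source $n$ and degree $n-m$. Each vertex $m$ is the range of exactly one boundary path $x_m$. Counting measure gives an admissible trace, and $x_0\in X_n$ if and only if $n\in W$.

A strip of width $R\ge2$ along an axis has $\sum\langle n\rangle^{-2}=O(\log R)$. In the disc of radius $R_{2j+1}$, the set $W$ agrees with the upper half-plane outside such a strip of width $R_{2j}$. In the disc of radius $R_{2j+2}$, it agrees with $\mathbb N^2$ outside such a strip of width $R_{2j+1}$. Since $\log R_{j-1}/\log R_j\to0$, both $1/2$ and $1/4$ are limit points of $\theta_t(x_0)$. Apply (6) with $E=\{x_0\}$. ∎

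## 4. Proof of Theorem B

The index factors through the classes in $K_0(A\rtimes\mathbb T^k)$ that are fixed by the dual action. We first compute these classes. Put
$$\operatorname{Fix}(X)=\Big\{f\in\bigcap_iC_c(U_{e_i},\mathbb Z):\ \sigma_{i*}f=f\text{ for all }i\Big\}.$$
For row-finite $k$-graphs without sources, the next lemma corresponds to the top homology of Evans's complex [E].

**Lemma 4.1.** *For every $k$-system, $\iota$ maps $\operatorname{Fix}(X)$ isomorphically onto the subgroup of $L(X)$ fixed by $t_1,\dots,t_k$.*

*Proof.* We start with one variable. Let $W\subset V$ be abelian groups, let $\varphi:W\to V$ be a homomorphism, and put $Q=V[t^{\pm1}]/(1-t\varphi)W[t^{\pm1}]$. We claim that $w\mapsto[w]$ is an isomorphism from $\{w\in W:\varphi w=w\}$ onto the $t$-fixed subgroup of $Q$.

If $\varphi w=w$, then $(1-t)w=(1-t\varphi)w$, so $[w]$ is fixed.

For surjectivity, suppose $(1-t)v(t)=(1-t\varphi)w(t)$. Setting $t=1$ shows that $w_0=w(1)$ satisfies $\varphi w_0=w_0$. Write $w(t)=w_0+(1-t)w'(t)$. Cancelling $1-t$ gives $v=w_0+(1-t\varphi)w'$.

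For injectivity, suppose $\varphi w_0=w_0=(1-t\varphi)w'$. Then $(1-t\varphi)(w_0-(1-t)w')=0$. Looking at lowest coefficients shows that $1-t\varphi$ is injective. So $w_0=(1-t)w'$, and setting $t=1$ gives $w_0=0$. This proves the claim.

Now induct on $k$; the case $k=0$ is trivial. Use primes for the system formed by the first $k-1$ shifts. The open set $U_{e_k}$ is invariant for this system. By Lemma 2.1(3), $W=L'(U_{e_k})$ is a subgroup of $V=L'(X)$.

For $i<k$, the map $\sigma_{k*}$ sends $C_c(U_{e_i+e_k},\mathbb Z)$ into $C_c(U_{e_i},\mathbb Z)$ and commutes there with $\sigma_{i*}$. So it induces $\varphi:W\to V$ commuting with $t_1,\dots,t_{k-1}$, and $L(X)=Q$ with $t=t_k$.

By the claim and the inductive hypothesis, the fixed subgroup of $L(X)$ is identified with
$$\{f\in\operatorname{Fix}'(U_{e_k}):\iota'(\sigma_{k*}f)=\iota'(f)\}.$$
Both $f$ and $\sigma_{k*}f$ lie in $\operatorname{Fix}'(X)$, on which $\iota'$ is injective. So this set is $\operatorname{Fix}(X)$. ∎

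Return to $X=\partial\Lambda$ with an invariant Radon measure $\mu$ of full support. Write $\mathbf 1=(1,\dots,1)$.

**Lemma 4.2.**

1. *If $x$ lies in a torus, then $Z(r(x))=\{x\}$. The vertices $r(x)$ arising in this way are exactly those lying on a monochromatic cycle of each colour.*
2. *The $G$-orbit $O_T$ of a torus is clopen and meets compact sets in finite sets.*
3. *$\operatorname{Fix}(X)=\bigoplus_T\mathbb Z1_T$.*

*Proof.* 1. Suppose $v$ lies on cycles $\lambda_i$ of degrees $m_ie_i\neq0$, based at $v$. Put $\lambda=\lambda_1\cdots\lambda_k$. The compact open sets $Z(\lambda^j)\subset Z(v)$ have equal measure, so they are equal. Thus $Z(v)=\{x\}$, where $x=\lambda\lambda\cdots$. Then $\lambda_ix=x$, so $\sigma_i^{m_i}x=x$ for all $i$, and the shifts of $x$ form a torus. Conversely, a point of a torus is periodic under each $\sigma_i$, which gives such cycles at its range.

2. The points of $O_T$ are isolated and have the same positive mass. Since $\mu$ is finite on compact sets, the assertion follows.

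3. Each $1_T$ lies in $\operatorname{Fix}(X)$, and distinct tori are disjoint. Let $f\in\operatorname{Fix}(X)$ and $C=\{f\ne0\}$. We have $|f|\le\sigma_{i*}|f|$, and the two sides have the same integral by invariance of $\mu$. Full support forces equality, so $\sigma_iC=C$.

Next, $1_C\le\sigma_{i*}1_C$, again with equal integrals. So each $\sigma_i$ restricts to a homeomorphism of $C$, and $f\circ\sigma_i=f$ on $C$. In particular, all paths in $C$ have degree $(\infty,\dots,\infty)$.

The coding $x\mapsto\big(x(j\mathbf 1,(j+1)\mathbf 1)\big)_{j\ge0}$ identifies $C$ with a one-sided subshift over a finite alphabet on which the shift is bijective. Such a subshift is finite, by the following classical argument. The inverse shift is uniformly continuous, so for some $l$ the first $l$ letters of a point determine the letter preceding it. Hence the number of words of length $j$ is constant for $j\ge l$.

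So $C$ is a finite union of tori, and $f$ is constant on each. ∎

By the lemma, $p_T=1_T$, and $A_T=C^*(G|_{O_T})$ is a direct summand of $A$. For $x\in T$, its corner $p_{r(x)}Ap_{r(x)}=C^*(P_T)=C(\widehat{P_T})$ is full. This defines $\deg_T$.

**The index class.** Let $B=A\rtimes\mathbb T^k$, and let $q_n\in M(B)$ be the spectral projections of the canonical representation of $\mathbb T^k$. Then $aq_n=q_{n+m}a$ for $a$ of degree $m$. The standard isomorphism $B\cong C^*(\tilde G)$ [Re, II.5.7] sends $1_Eq_n$ to $1_{E\times\{n\}}$ and the dual action to translation. Thus $K_0(B)=L(X)$, and $[p_Tq_0]=\iota(1_T)$.

Put $\chi(n)=\mathrm{cl}(n)/\langle n\rangle$ and $F=\sum_nq_n\otimes\chi(n)$. For $a\in A$ and $\phi\in c_0(\mathbb Z^k)$, we have $a\sum_n\phi(n)q_n\in B$. Both $1-\chi(n)^2$ and $\chi(n+m)-\chi(n)$ tend to zero as $n\to\infty$. So $(B\otimes\mathbb C^\kappa,F)$ is a Kasparov $(A,B)$-module of parity $k$, as in [W]. It defines
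$$\operatorname{Ind}:K_k(A)\to K_0(B).$$

The dual action fixes $A$ and replaces $\chi$ by a translate. This is a locally compact perturbation of $F$, so $\operatorname{Ind}(\xi)$ is fixed by the dual action. Lemmas 4.1 and 4.2 give a finite sum
$$\operatorname{Ind}(\xi)=\sum_Tm_T(\xi)\,[p_Tq_0],\qquad m_T(\xi)\in\mathbb Z.\tag{7}$$

We evaluate (7) in two representations, using naturality of the index. Suppose $\pi$ is a nondegenerate representation of $B$ in the relative compact operators of a semifinite von Neumann algebra. Then the Breuer–Fredholm pairing of $\xi$ with $\pi(F)$ is the trace of $\pi_*\operatorname{Ind}(\xi)$. Indeed, both are obtained from the $K$-theory boundary map applied to the same compression; see [KNR].

**The coefficients.** Fix $x\in T$. Let $A$ act on $\ell^2(s^{-1}(x))$ by the regular representation, and let $q_n$ project onto the arrows of degree $n$. This defines a representation $\pi_x$ of $B$.

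The rank of $\pi_x(1_Eq_n)$ is at most $|E\cap O_T|<\infty$, so $\pi_x(B)$ consists of compact operators. The rank of $\pi_x(p_{T'}q_0)$ is
$$\#\{y\in T':\sigma^py=\sigma^px\text{ for some }p\}=\delta_{T,T'} .$$
So $m_T(\xi)$ is the ordinary index pairing of $\xi$ with $\pi_x(F)$.

The representation of $A$ factors through $A_T$. The projection $\pi_x(p_{r(x)})$ commutes with $\pi_x(F)$ and has range $\ell^2(P_T)$. On $\ell^2(P_T)\otimes\mathbb C^\kappa$, the operator $\pi_x(F)$ is multiplication by $\chi(n)$. After Fourier transform, this is the bounded transform of the Dirac operator of $\widehat{P_T}$. Hence $m_T=\deg_T$.

**The pairing.** Now use the representation $aq_n\mapsto a\Phi_n$, which lands in the relative compacts of $\mathcal N_0$ by (5). Since $\operatorname{Tr}(p_T\Phi_0)=\tau(p_T)$, equation (7) gives (3).

A Bott class supported in a small ball of $\widehat{P_T}$ has Dirac index $\pm1$. It defines a class in the summand $K_k(A_T)$, on which all other $\deg_{T'}$ vanish. This determines the range. Lemma 4.2(1) gives the criterion for nonvanishing. Finally, $A_T$ is never simple, so there are no tori when $A$ is simple. ∎

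**Remark.** Under the hypotheses of [PRS], $B$ acts by compact operators on their Hilbert module over the fixed-point algebra $A^\gamma$. Applying this representation to (7) shows that their $K_0(A^\gamma)$-valued index is $\sum_T\deg_T(\xi)[p_T]$.

## 5. Proof of Theorem C

Let $X$ be any $k$-system. Unless stated otherwise, functions in this section lie in $C_c(X,\mathbb N)$.

A *plan of radius $R$* is a function $\phi\in C_c(G,\mathbb N)$ supported where $\|c\|_\infty\le R$. Write $f\sim_Rh$ if such a plan has $s_*\phi=f$ and $r_*\phi=h$. Write $f\preceq_Rh$ if one has $s_*\phi=f$ and $r_*\phi\le h$. These relations are additive. Decomposing plans into bisections and taking common refinements shows that radii add under composition, and that $f'\le f\preceq_Rh$ implies $f'\preceq_Rh$. We omit $R$ to mean "for some $R$".

The *type semigroup* [RS] is $S=C_c(X,\mathbb N)/\!\sim$, and $[f]\le[h]$ means $f\preceq h$. It is *almost unperforated* if $(n+1)\alpha\le n\beta$ implies $\alpha\le\beta$.

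Balls in $G$ can grow exponentially. The first lemma lets us count degrees instead of arrows, and the number of degrees grows polynomially.

**Lemma 5.1 (rounding).** *If $m'f\preceq_Rmh$ with $m\ge1$ and $m'\ge(2R+1)^km$, then $f\preceq h$.*

*Proof.* Split the plan by degree. By (4),
$$m'f=\sum_{\|n\|_\infty\le R}f_n,\qquad\sum_nt^n\iota(f_n)\le m\,\iota(h).$$
At each point, some $f_n$ is at least $mf$. A clopen partition therefore gives $f=\sum_nb_n$ with $mb_n\le f_n$. Then $m\sum_nt^n\iota(b_n)\le m\,\iota(h)$, so $\sum_nt^n\iota(b_n)\le\iota(h)$ by Lemma 2.1(1).

Thus $\rho_{K*}(\sum_nb_nt^n)\le\rho_{K*}(ht^0)$ pointwise for some $K$. Push this inequality forward along $Y\to X$. The two sides become functions equivalent to $f$ and to $h$ respectively. ∎

Given a pair $(f,h)$ and a compact open bisection $V$, the *greedy step along $V$* subtracts $\min\{f(s\gamma),h(r\gamma)\}$ from $f$ at $s\gamma$ and from $h$ at $r\gamma$, for every $\gamma\in V$. The two subtracted functions are equivalent through a plan on $V$. Afterwards, for each $\gamma\in V$, one of the two remaining values is zero.

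**Lemma 5.2.** *Suppose $lf\preceq_Rl'h$ and $h'\le h$. There are $f_1\le f$ and $h_1\le h'$ with*
$$f-f_1\sim_Rh'-h_1,\qquad lf_1\preceq_Rl'(h-h_1).$$

*Proof.* Let $\phi$ be the given plan. Partition its support into finitely many compact open bisections. Apply their greedy steps successively to $(f,h')$, obtaining $(f_1,h_1)$.

Restrict $\phi$ to the arrows with $f_1(s\gamma)>0$. These arrows have $h_1(r\gamma)=0$. So the restricted plan has source function at least $lf_1$, and range function at most $l'h1_{\{h_1=0\}}\le l'(h-h_1)$. ∎

The doubling of radii in the next proof is adapted from Naryshkin's argument for groups of polynomial growth [N].

**Proposition 5.3.** *If $2^{k+2}lf\preceq lh$ for some $l\ge1$, then $f\preceq h$.*

*Proof.* Put $C=2^{k+1}$ and choose $R\ge1$ with $lC\cdot2f\preceq_Rlh$. Put $R_j=(2^{j+1}-2)R$, so that $R_{j+1}=2(R_j+R)$. We construct $f_j\le2f$ and $h_j\le h$ such that
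$$2f-f_j\sim_{R_j}h-h_j,\qquad(lC)^jf_j\preceq_{R_j}l^j\cdot2f.\tag{8}$$
Start with $f_0=2f$ and $h_0=h$. From (8) and the hypothesis,
$$(lC)^{j+1}f_j\preceq_{R_j+R}l^{j+1}h.\tag{9}$$
Apply Lemma 5.2 to (9) with $h'=h_j$. It gives $f_{j+1},h_{j+1}$ with $2f-f_{j+1}\sim_{R_j+R}h-h_{j+1}$ and
$$(lC)^{j+1}f_{j+1}\preceq_{R_j+R}l^{j+1}(h-h_{j+1})\preceq_{R_j+R}l^{j+1}\cdot2f.$$
This is (8) for $j+1$.

Since $C>2^k$, we can fix $j$ with $C^{j+1}\ge2(2R_{j+1}+1)^k$. Define the nonnegative functions
$$b=\lceil f_j/2\rceil,\qquad a=f-b,\qquad z=h_j+2b-f_j .$$
Then $b\le f_j$, and (8) gives $h\sim_{R_j}2a+z$. By (9),
$$(lC)^{j+1}b\preceq_{R_{j+1}}2l^{j+1}(a+z).$$
Lemma 5.1 gives $b\preceq a+z$. Hence $f=a+b\preceq2a+z\sim h$. ∎

For $\beta=[h]$, let $I_\beta=\{\alpha:\alpha\le m\beta\text{ for some }m\}$. Let $\Delta_\beta$ be the compact, possibly empty, set of additive maps $\psi:I_\beta\to[0,\infty)$ with $\psi(\beta)=1$. If $O_h$ is the saturation of $\operatorname{supp}h$, then $I_\beta$ consists of the classes of functions supported in $O_h$. The elements of $\Delta_\beta$ are the invariant Radon measures on $O_h$ that give $h$ integral $1$.

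We use a standard consequence of the Goodearl–Handelman theorem [OPR, Proposition 2.1]: if $\alpha\in I_\beta$ and $\psi(\alpha)<1$ for all $\psi\in\Delta_\beta$, then $(l+1)\alpha\le l\beta$ for some $l\ge1$. With Proposition 5.3 it gives
$$\alpha\in I_\beta\ \text{ and }\ 2^{k+2}\psi(\alpha)<1\text{ for all }\psi\in\Delta_\beta\quad\Longrightarrow\quad\alpha\le\beta.\tag{10}$$

**Theorem 5.4.** *The type semigroup of every $k$-system is almost unperforated.*

*Proof.* Let $\alpha=[f]$ and $\beta=[h]$ satisfy $(n+1)\alpha\le n\beta$. Fix $m>2^{k+3}(n+1)$.

*Step 1: match all but a small part of $f$.* This is the familiar exhaustion argument; compare [DZ]. Apply greedy steps to $(f,h)$ along a sequence of compact open bisections covering $G$. We obtain decreasing sequences $f_j,h_j$ with $f-f_j\sim h-h_j$. Their pointwise limits $f_\infty,h_\infty$ are Borel, and $h_\infty$ vanishes on the saturation $E$ of $\{f_\infty>0\}$.

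Let $\mu\in\Delta_\beta$. Its restriction to $E$ is invariant, so $\int_Ef\,d\mu\le\int_Eh\,d\mu$, and
$$\int f_\infty\,d\mu=\int_E(f_\infty-h_\infty)\,d\mu=\int_E(f-h)\,d\mu\le0 .$$
By Dini's theorem, we can fix $j$ with $\psi([f_j])\le1/m$ for all $\psi\in\Delta_\beta$. Put $u=f-f_j$, so that $\beta=[u]+[h_j]$.

*Step 2: find a small part of $u$ covering what $h_j$ does not reach.* Consider the closed invariant set $X'=X\setminus O_{h_j}$. In its type semigroup, $[h]=[u]\le[f]$, so $(n+1)[u]\le n[u]$. Hence $\Delta_{[u]}$ is empty there, and (10) gives $mu|_{X'}\preceq u|_{X'}$.

Extend a plan witnessing this to $\phi\in C_c(G,\mathbb N)$. The set $\{r_*\phi>u\}$ is compact open and disjoint from $X'$. Delete from $\phi$ all arrows with range in this set. For the resulting plan, put
$$u_0=u\,1_{\{s_*\phi\ge mu\}} .$$
Then $u_0\le u$, $u_0=u$ on $X'$, and $mu_0\preceq u$.

*Step 3: rematch.* Put $\alpha'=[f_j+u_0]$ and $\beta'=[h_j+u_0]$. Then
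$$\alpha=[u-u_0]+\alpha',\qquad\beta=[u-u_0]+\beta' .$$
Since $\operatorname{supp}u\subset\operatorname{supp}u_0\cup O_{h_j}$, we have $I_{\beta'}=I_\beta$. So every element of $\Delta_{\beta'}$ is a positive multiple of some $\psi\in\Delta_\beta$. For such $\psi$,
$$\psi(\alpha')\le\frac2m,\qquad\psi(\beta')\ge\psi(\beta)-\psi(\alpha)\ge\frac1{n+1}.$$
By the choice of $m$, (10) gives $\alpha'\le\beta'$. Hence $\alpha\le\beta$. ∎

**Proof of Theorem C, parts 1 and 2.** Regard $p$ as a function on $X=\partial\Lambda$, and put $\beta=[p]$. Inequalities in $S$ give Murray–von Neumann subequivalences over $A$.

If $\Delta_\beta=\emptyset$, then (10) gives $2\beta\le\beta$, so $p$ is properly infinite. Otherwise any $\mu\in\Delta_\beta$ gives the gauge-invariant tracial state $a\mapsto\int a|_X\,d\mu$ on $pAp$. This proves part 1.

Suppose $p_w^{\oplus n}\precsim p$ for all $n$. Then a nonzero projection in $pAp$ equivalent to $p_w$ has value at most $1/n$, for every $n$, under every tracial state. So no tracial state is faithful.

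Conversely, suppose there is no such $w$. By (10), each vertex $w$ with $Z(w)\subset O_p$ has a measure $\mu_w\in\Delta_\beta$ with $\mu_w(Z(w))>0$. Take a convex combination $\mu$ of these countably many measures with all weights positive. It lies in $\Delta_\beta$, because the members of $\Delta_\beta$ are uniformly bounded on each compact subset of $O_p$.

Every nonempty open subset of $O_p$ contains a cylinder $Z(\lambda)$, and $\mu(Z(\lambda))=\mu(Z(s(\lambda)))>0$. So $\mu$ has full support in $O_p$ and gives a faithful tracial state on $pAp$.

If $p$ is full, then $O_p=X$, and $\mu$ gives an admissible trace on $A$. In the other direction, an admissible trace restricts to a faithful finite trace on $pAp$. ∎

**Example 5.5 (fullness is needed).** Take the binary tree directed towards its root $w$, so that $C=Z(w)$ is a Cantor set. Choose a dense sequence of distinct points $x_n\in C$. For each $j$, write
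$$m_j:=\sum_{n\ge j}1_{C\setminus\{x_j,\dots,x_n\}}=\sum_{i\ge1}1_{Z(\lambda_{ji})}$$
as a sum of indicators of cylinders. Attach a ray $v_{j1}\leftarrow v_{j2}\leftarrow\cdots$, and for each $i$ an edge from $s(\lambda_{ji})$ to $v_{ji}$. The result is a row-finite $1$-graph.

The orbit of $x\in C$ meets $Z(v_{j1})$ in $m_j(x)$ points, and $m_j$ is finite exactly on $\{x_n:n\ge j\}$. These sets have empty intersection. So every invariant Radon measure vanishes on $C$, and there is no admissible trace.

However, for finite $V$, the orbits of the ray paths and of the $x_n$ with $n$ large each meet $\bigcup_{v\in V}Z(v)$ in a finite set. Together these orbits are dense. A weighted sum of their counting measures gives a faithful tracial state on the corner of $A$ determined by $V$.
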